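\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Completely positive Quantum Brownian Motion at all temperatures,
with error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Dekker's master equation from the Ohmic Caldeira-Leggett (CL)
model, with closed-form diffusion constants that satisfy the positivity
condition at every temperature, including zero, and for every damping
strength. The equation is shown to describe exactly the CL particle with
its position blurred by a classical Gaussian noise. This yields a rigorous
error bound, which covers smooth bounded anharmonic potentials and repeated
position measurements. The bound is linear in time and falls as $T^{-2}$ at
high temperature. Adding $N$ auxiliary modes preserves the Lindblad form and
reduces the bound exponentially in $\sqrt N$, uniformly in temperature and
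damping.
\end{abstract}
\maketitle

A particle subject to friction is the basic example of an open quantum
system, and the Caldeira-Leggett (CL) model \cite{cl} is its standard
microscopic description. It has proved difficult to extract from this model
a Master Equation (ME) that is both simple and consistent. The ME of
Ref.~\cite{cl} has the correct classical limit, but does not preserve the
positivity of the density matrix. The exact ME \cite{hpz} is restricted to
quadratic potentials and has time dependent coefficients. Dekker's equation
\cite{dekker} contains two additional diffusion terms, and is of Lindblad
form \cite{lindblad} when its constants obey one inequality \cite{dv,ssc}.
These constants, however, must be supplied from elsewhere. Di\'osi obtained
them from a high temperature expansion \cite{diosi}. Sinha and Sreeram
\cite{ss} resummed the derivative expansion of the influence action for a
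free particle. They found cutoff independent constants, which violate
positivity below a critical temperature. Recently Pleasance, Aurell and
Petruccione \cite{pap} obtained a cutoff independent Lindblad equation for a
general potential when $k_BT\gg\hbar\gamma$, where $\gamma$ is the damping
rate, and left the extension to lower temperatures open. None of these
three derivations bounds its error.

A different approach represents the bath by damped auxiliary modes
\cite{tama}. Any physical bath correlation function that is a finite sum of
exponentials has such a Lindblad representation \cite{ms}, and under
suitable conditions on the spectrum a polylogarithmic number of modes is
enough \cite{hpcl,imp}. The standard error bounds for replacing one bath by
another \cite{masch,ll,hzpl} require a bounded coupling operator and a
locally integrable bath kernel. Both requirements fail for a Brownian
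particle in an Ohmic bath without cutoff.

In this Letter we derive Dekker's equation, with the positivity condition
satisfied, at all temperatures and damping strengths, and we prove a bound
on its error. We then show that it is the first member of an explicit
sequence of Lindblad equations converging to the CL dynamics. As in
Ref.~\cite{ss}, the equation of motion is used to remove the higher time
derivatives from the noise kernel. We do this by an exact division in
frequency space and keep the remainder. The remainder has a definite sign,
and both the positivity and the error bound follow from this fact.

We set $\hbar=k_B=M=1$, where $M$ is the mass of the particle, and restore
units in the main formulas. The CL Hamiltonian is
\begin{equation}
H_{\rm CL}=\frac{p^2}{2}+V(q)+\sum_i\Big[\frac{P_i^2}{2}
+\frac{\omega_i^2}{2}\Big(Q_i-\frac{C_i q}{\omega_i^2}\Big)^2\Big],
\end{equation}
with $V(q)=\omega_0^2q^2/2+U(q)$ and $\omega_0>0$. The free particle will
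be the limit $\omega_0\to0$. We take a Drude bath, with friction
$\gamma\omega_c/(\omega_c-i\omega)$. For $U=0$ the equilibrium state is
Gaussian, and $C(t)=\langle q(t)q(0)\rangle$ is fixed by the
fluctuation-dissipation theorem \cite{flo,gwt}. Its spectrum is
$O(|\omega|^{-3})$ uniformly in $\omega_c$. Hence, as $\omega_c\to\infty$,
it converges for all $t$ to
\begin{equation}
C(t)=\int\frac{d\omega}{2\pi}\,|\chi(\omega)|^2
\,[S(\omega)+\gamma\omega]\,e^{-i\omega t},
\label{C}
\end{equation}
where $\chi=1/(\omega_0^2-\omega^2-i\gamma\omega)$ and
$S=\gamma\omega\coth(\omega/2T)$. This is the stationary solution of the
quantum Langevin equation
\begin{equation}
\ddot q+\gamma\dot q+\omega_0^2q=F(t),
\label{langevin}
\end{equation}
with a Gaussian force of spectrum $S+\gamma\omega$. The memory of the noise
is displayed by the Matsubara expansion
\begin{equation}
S(\omega)=2\gamma T+\gamma\int m(d\nu)\,\frac{\omega^2}{\omega^2+\nu^2}.
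\label{mats}
\end{equation}
Here the measure $m$ puts the weight $4T$ at each $\nu_n=2\pi nT$,
$n\ge1$. At $T=0$ it is $2\,d\nu/\pi$ on the positive axis.

We now divide $S$ by the polynomial
\begin{equation}
P(\omega^2)=(\omega^2-\omega_0^2)^2+\eta^2\omega^2 .
\end{equation}
The parameter $\eta$ will be called admissible if $0\le\eta\le\gamma$ and
\begin{equation}
c\equiv1-\frac{\eta^2}{\max(\nu_1,2\omega_0)^2}>0 .
\end{equation}
The choice $\eta=0$ is always admissible. The choice $\eta=\gamma$, for
which $P=|\chi|^{-2}$, is admissible at all temperatures for an underdamped
oscillator, and at $T>\gamma/2\pi$ for any $\omega_0$. On the support of $m$
we have $\nu/(\nu^2+\omega_0^2)\le1/\max(\nu_1,2\omega_0)$, and therefore
\begin{equation}
P(-\nu^2)=(\nu^2+\omega_0^2)^2-\eta^2\nu^2\ge c\,(\nu^2+\omega_0^2)^2 .
\label{Ppos}
\end{equation}
Multiplying out the denominators verifies the identity
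\begin{equation}
\frac{\omega^2}{\omega^2+\nu^2}=
\frac{\omega_0^4+\nu^2\omega^2}{P(-\nu^2)}
-\frac{\nu^2}{P(-\nu^2)}\,\frac{P(\omega^2)}{\omega^2+\nu^2}.
\end{equation}
Inserting it in Eq.~(\ref{mats}), we obtain
\begin{equation}
S(\omega)=A+B\omega^2-P(\omega^2)\int\frac{w(d\nu)}{\omega^2+\nu^2},
\label{division}
\end{equation}
where $w(d\nu)=\gamma\nu^2m(d\nu)/P(-\nu^2)$ is a \emph{positive} measure,
$A=2\gamma T+\omega_0^4\int w/\nu^2$ and $B=\int w$. Thus the local
spectrum $S_0=A+B\omega^2$ lies above $S$ at every real frequency. It equals
$S$ at the zeros of $P$, $\omega=\pm\Omega\pm i\eta/2$, where
$\Omega^2=\omega_0^2-\eta^2/4$. Solving these interpolation conditions
gives, with $b=\hbar/k_BT$,
\begin{align}
A&=M\hbar\gamma\omega_0^2\,
\frac{\sinh(b\Omega)/2\Omega+\sin(b\eta/2)/\eta}
{\cosh(b\Omega)-\cos(b\eta/2)},\nonumber\\
B&=M\hbar\gamma\,
\frac{\sinh(b\Omega)/2\Omega-\sin(b\eta/2)/\eta}
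{\cosh(b\Omega)-\cos(b\eta/2)} .
\label{AB}
\end{align}
These expressions also hold for imaginary $\Omega$, and by continuity at
$\eta=0$ or $\Omega=0$.

The spectrum $S_0$ is realized by Dekker's equation,
\begin{align}
\dot\rho={}&-\frac{i}{\hbar}\Big[\frac{p^2}{2M}+V,\rho\Big]
-\frac{i\gamma}{2\hbar}[q,\{p,\rho\}]
-\frac{D_{pp}}{\hbar^2}[q,[q,\rho]]\nonumber\\
&-\frac{D_{qq}}{\hbar^2}[p,[p,\rho]]
-\frac{2D_{pq}}{\hbar^2}[q,[p,\rho]] .
\label{ME}
\end{align}
Note that the constant called $\gamma$ in the ME of Refs.~\cite{ss,pap} is
half of ours. To find the force spectrum of Eq.~(\ref{ME}), recall that a
Lindblad equation with Hamiltonian $H$ and jump operators $L_k$ is the
reduction of a unitary evolution with vacuum white noises,
$\langle b_k(t)b_l^\dagger(t')\rangle=\delta_{kl}\delta(t-t')$. In that
evolution \cite{hp,gc}
\begin{align}
\dot X=i[H,X]+\sum_k\Big\{&(\tfrac12L_k^\dagger+b_k^\dagger)[X,L_k]
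\nonumber\\
&+[L_k^\dagger,X](\tfrac12L_k+b_k)\Big\}.
\label{HP}
\end{align}
Take $H=p^2/2+V+\gamma(qp+pq)/4$ and $L_k=i(\bar v_kq-\bar u_kp)$, $k=1,2$,
with
\begin{gather}
\sum_k|u_k|^2=2D_{qq},\qquad\sum_k|v_k|^2=2D_{pp},\nonumber\\
\sum_ku_k\bar v_k=-2D_{pq}+i\gamma/2 .
\end{gather}
This is the Lindblad form of Eq.~(\ref{ME}) \cite{ssc}. For positive
$D_{qq}$, such vectors $u,v$ exist precisely when the positivity condition
\begin{equation}
\Delta=D_{pp}D_{qq}-D_{pq}^2-\hbar^2\gamma^2/16\ge0
\end{equation}
holds. Equation~(\ref{HP}) then gives
$\dot q=p+\sum_k(u_kb_k+{\rm h.c.})$ and
$\dot p=-V'-\gamma p+\sum_k(v_kb_k+{\rm h.c.})$. For $U=0$, elimination of
$p$ returns Eq.~(\ref{langevin}), with the force spectrum
\begin{multline}
\sum_k|(\gamma-i\omega)u_k+v_k|^2=
2D_{pp}-4\gamma D_{pq}+2\gamma^2D_{qq}\\
+2D_{qq}\omega^2+\gamma\omega .
\label{Fspec}
\end{multline}
This equals $S_0+\gamma\omega$ if the diffusion constants are
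\begin{equation}
D_{qq}=\frac{B}{2M^2},\quad
D_{pq}=\frac{\gamma B}{2M},\quad
D_{pp}=\frac{A+\gamma^2B}{2}.
\label{D}
\end{equation}
For these constants $\Delta=(4AB-\gamma^2)/16$. Since
$A+B\omega^2\ge S(\omega)\ge\gamma|\omega|$ for all real $\omega$, we have
$4AB\ge\gamma^2$. \emph{The positivity condition therefore holds for every
admissible $\eta$, and in particular for all $T\ge0$ and $\gamma>0$ when
$\eta=0$.}

At high temperatures $A=2\gamma T+O(T^{-3})$ and $B=\gamma/6T+O(T^{-3})$.
The classical Langevin dynamics is recovered, and the leading terms of the
three diffusion constants are those of Ref.~\cite{ss}. At $T=0$ we find
$A=\gamma\omega_0^2/2\Omega$ and $B=\gamma/2\Omega$, so that
$\Delta=\gamma^2\eta^2/64\Omega^2$. By Eq.~(\ref{Fspec}), the same $A$ and
$B$ result, for $\eta=\gamma$, from the known purity preserving constants
$D_{qq}=\gamma/4\Omega$, $D_{pq}=\gamma^2/8\Omega$,
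$D_{pp}=\gamma\omega_0^2/4\Omega$ \cite{iss}. These thus acquire a
microscopic origin. For the free particle $A=2\gamma T$, which is the
Einstein relation, and $\eta=\gamma$ gives
\begin{equation}
D_{qq}=\frac{k_BT}{M\gamma}\,(1-\theta\cot\theta),\qquad
\theta=\frac{\hbar\gamma}{2k_BT}<\pi .
\label{free}
\end{equation}
A hyperbolic cotangent appears at this place in Ref.~\cite{ss}.
Equation~(\ref{free}) diverges when $\nu_1$ reaches $\gamma$, while
$\eta=0$ gives $B=\gamma/6T$ and $\Delta=\gamma^2/48$ at all $T>0$.

Positivity says nothing about accuracy, to which we now turn. In the CL
model $\langle p^2\rangle$ diverges with $\omega_c$ \cite{gwt}, so the bare
reduced density matrix has no limit with which a cutoff independent ME
could be compared. We compare instead the outcomes of experiments that act
through the position. At $t=0$ each model is in its own stationary state
for $U=0$, and a probe of any finite dimension is in an arbitrary state.
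For $t>0$ we add to the Hamiltonian a Hermitian term $W(q,t)$, where
\begin{equation}
W(x,t)=\int e^{ikx}\,\hat W(dk,t)
\label{W}
\end{equation}
is an operator on the probe and $\int(1+k^2)\|\hat W(dk,t)\|$ is bounded in
$t$. The term $W$ includes the anharmonic potential $U$, for example a
cosine or a Gaussian barrier, and the Hamiltonian of the probe. It can also
drive the particle, record its position at many times, and feed the record
back. The outcome is the state $\rho_P(t)$ of the probe. We write
$W_j(t)=\sup_x\|\partial_x^jW(x,t)\|$ for $j=1,2$.

In the interaction picture $\rho_P(t)$ is a Dyson series, which converges
absolutely in trace norm. Each term is an integral of probe operators
multiplied by an average
\begin{multline}
\langle e^{ik_1q(t_1)}\cdots e^{ik_nq(t_n)}\rangle\\
=\exp\Big[-\frac{C(0)}{2}\sum_ik_i^2-\sum_{i<j}k_ik_jC(t_i-t_j)\Big],
\label{wick}
\end{multline}
whose modulus is at most one. Hence $\rho_P$ depends on the model only
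through $C$, as in Ref.~\cite{tama}. By dominated convergence, the limit
$\omega_c\to\infty$ exists and is given by Eq.~(\ref{C}). The same series
holds for a Lindblad equation with quadratic $H$ and linear $L_k$, because
the solution $q(t)$ of Eq.~(\ref{HP}) is then Gaussian as well.

Consider any such equation whose force spectrum is $S_N+\gamma\omega$ with
$S_N\ge S$. Equation~(\ref{ME}) is the case $N=0$. Its position correlation
is $C+C_\xi$, where
\begin{equation}
C_\xi(t)=\int\frac{d\omega}{2\pi}\,|\chi|^2\,(S_N-S)\,e^{-i\omega t}
\label{Cxi}
\end{equation}
is real, even and positive definite. It is therefore the covariance of a
classical Gaussian process $\xi(t)$. The replacement $C\to C+C_\xi$
multiplies Eq.~(\ref{wick}) by the average of
$\exp[i\sum_jk_j\xi(t_j)]$. This proves the exact relation
\begin{equation}
\rho_P^{(N)}\big[W(x,t)\big]=
\mathbb E_\xi\;\rho_P^{\rm CL}\big[W(x+\xi(t),t)\big].
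\label{exact}
\end{equation}
\emph{The Lindblad particle is the CL particle with its position blurred by
$\xi$.} For $N=0$ and $\eta=\gamma$, Eq.~(\ref{division}) gives
\begin{equation}
C_\xi(t)=2\gamma T\sum_{n\ge1}
\frac{\nu_n\,e^{-\nu_n|t|}}{(\nu_n^2+\omega_0^2)^2-\gamma^2\nu_n^2}.
\end{equation}
This cancels exactly the well known Matsubara part of $C$ \cite{gwt}. The
ME then reproduces the remaining damped terms of $C$ with their exact
amplitudes. No other $A$ and $B$ do so, because
$(\delta A+\delta B\omega^2)|\chi|^2$ retains a pole of $|\chi|^2$ unless
$\delta A=\delta B=0$. The use of classical noise to represent the real
part of a bath kernel goes back to Ref.~\cite{fv}, and it has been applied
to Matsubara terms in Ref.~\cite{luo}.

To bound the effect of $\xi$ we use Gaussian interpolation. Replace $\xi$
by $\sqrt\lambda\,\xi$ in Eq.~(\ref{exact}), with $0\le\lambda\le1$. The
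derivative with respect to $\lambda$ multiplies each Dyson term by
$\frac12\sum_{i,j}(ik_i)(ik_j)C_\xi(t_i-t_j)$. Termwise differentiation is
allowed by our condition on $\hat W$. Since $ik$ acts as $\partial_x$, the
terms $i=j$ replace one factor $W$ by $\frac12C_\xi(0)\partial_x^2W$. The
terms $i\ne j$ replace two factors by $\partial_xW$, with weight
$C_\xi(t_i-t_j)$ for each pair of times. For each realization of $\xi$, the
remaining factors resum into unitary evolutions before, between and after
these insertions, and so preserve the trace norm. Each insertion is a
commutator, and costs at most a factor $2W_1$ or $2W_2$. Integrating over
$\lambda$, we obtain
\begin{multline}
\|\rho_P^{(N)}(t)-\rho_P^{\rm CL}(t)\|_1\le
C_\xi(0)\int_0^tdt_1\,W_2(t_1)\\
+2\int_0^t\!\!\int_0^t dt_1dt_2\,|C_\xi(t_1-t_2)|\,W_1(t_1)W_1(t_2).
\label{bound}
\end{multline}
This inequality covers short measurement pulses as well as static
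potentials. Its factor 2 cannot be reduced. Indeed, for a qubit with
$W=f\sigma_z\sin(kx)/2k$ and $k\to0$, the noise multiplies the coherence by
$\exp(-\frac12f^2\iint C_\xi)$. This saturates Eq.~(\ref{bound}) at order
$f^2$ when $C_\xi\ge0$.

At low temperatures the noise $\xi$ of Dekker's equation need not be
negligible. Continuing the Taylor expansion of $S$ does not help, since the
next term, $-\gamma\omega^4/360T^3$, makes the spectrum negative at high
frequencies. Instead we restore part of the remainder in
Eq.~(\ref{division}). For a measure $w_N$ with weights at $N$ distinct
points $\mu_j>0$, define
\begin{equation}
S_N=A+B\omega^2-P(\omega^2)\int\frac{w_N(d\nu)}{\omega^2+\nu^2}.
\label{SN}
\end{equation}
Then $S_N-S=PR_N$, where $R_N$ and its Fourier transform $r_N$ are
\begin{equation}
R_N(\omega)=\int\frac{w-w_N}{\omega^2+\nu^2},\quad
r_N(t)=\int(w-w_N)\frac{e^{-\nu|t|}}{2\nu}.
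\label{RN}
\end{equation}
Rational approximations of the Bose function are a familiar tool
\cite{pade}. Here we need one for which both functions in Eq.~(\ref{RN})
are nonnegative as well as small.

Let $\Lambda=\max(\omega_0,\nu_1)$. On the support of $m$,
Eq.~(\ref{Ppos}) gives $w/\nu^2\le\gamma m/[c\max(\nu,\Lambda)^4]$ and
$w/\nu\le\gamma m/[c\max(\nu,\Lambda)^3]$. Moreover
$\int f\,m\le(2/\pi)\int_0^\infty f\,d\nu$ for every nonincreasing
$f\ge0$. For $N=0$, that is $w_N=0$, it follows that
\begin{equation}
R_0(0)\le\frac{8\gamma}{3\pi c\Lambda^3},\qquad
r_0(0)\le\frac{3\gamma}{2\pi c\Lambda^2}.
\label{R0}
\end{equation}
For an integer $J\ge1$, divide the range
$16^{-J}\Lambda\le\nu<4^J\Lambda$ into $12J$ intervals of the form
$a\le y<2a$, where $y=\nu^2$. On each interval let $w_N$ be the $J$-point
Gauss quadrature rule of $w$ in the variable $y$. If $w$ has at most $J$
atoms there, let $w_N=w$. Outside this range put $w_N=0$. Thus $N\le12J^2$.

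A Gauss rule has positive weights and nodes inside the interval. The
integral of a smooth function $f$ exceeds the rule by
$f^{(2J)}(\zeta)\|\pi_J\|^2/(2J)!$, where $\zeta\in[a,2a]$ and $\pi_J$ is
the monic polynomial of degree $J$ with the least $L^2(w)$ norm on the
interval \cite{gautschi}. The functions $1/(\omega^2+y)$ and
\begin{equation}
\frac{e^{-|t|\sqrt y}}{2\sqrt y}=
\int_0^\infty\frac{dz}{\sqrt{4\pi z}}\,e^{-t^2/4z}\,e^{-yz}
\end{equation}
have positive even derivatives in $y$. Therefore $R_N(\omega)\ge0$ and
$r_N(t)\ge0$ everywhere. In particular $S_N\ge S$ and
$\int|r_N|\,dt=R_N(0)$.

Comparison with the Chebyshev polynomial shows that $\|\pi_J\|^2$ is at
most $4(a/4)^{2J}$ times the mass of the interval. The relative error on
each interval is then at most $8\cdot16^{-J}$ for $f=1/y$, and
$4\sqrt2\cdot16^{-J}$ for $f=1/\sqrt y$. The omitted range
$\nu<16^{-J}\Lambda$ has $m$-mass at most $(2/\pi)16^{-J}\Lambda$. The
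omitted range $\nu\ge4^J\Lambda$ obeys Eq.~(\ref{R0}) with $\Lambda$
replaced by $4^J\Lambda$. Adding these three contributions,
\begin{align*}
R_N(0)&\le\frac{16^{-J}\gamma}{c\Lambda^3}
\Big(\frac{64}{3\pi}+\frac2\pi+\frac{2}{3\pi}\Big),\\
r_N(0)&\le\frac{16^{-J}\gamma}{c\Lambda^2}
\Big(\frac{6\sqrt2}{\pi}+\frac1\pi+\frac{3}{2\pi}\Big).
\end{align*}
With $\delta_0=1$ and $\delta_J=8\cdot16^{-J}$ for $J\ge1$, we have in all
cases
\begin{equation}
R_N(0)\le\frac{\delta_J\gamma}{c\Lambda^3},\qquad
r_N(0)\le\frac{\delta_J\gamma}{2c\Lambda^2}.
\label{RJ}
\end{equation}

By Eq.~(\ref{Cxi}), $\xi$ is a process of covariance $r_N$ passed through
the filter $1+i\omega(\gamma-\eta)\chi$, whose modulus is at most one. In
the time domain this filter is $\delta(t)-(\gamma-\eta)\dot G(t)$, where
$G$ is the retarded Green function of Eq.~(\ref{langevin}). Hence
\begin{equation}
C_\xi(0)\le r_N(0),\qquad\int|C_\xi|\,dt\le\kappa^2R_N(0),
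\label{filter}
\end{equation}
with $\kappa=1+(\gamma-\eta)\int_0^\infty|\dot G|\,dt$. Integrating the
equation of motion up to the first maximum of $G$ gives
$\gamma G_{\max}\le1$, and the decrease of energy gives
$\omega_0G_{\max}\le1$. Each further extremum, if there is one, is smaller
in magnitude than the previous one by at least the factor
$e^{-\pi\gamma/2\omega_0}$. Consequently
$\gamma\int|\dot G|\le2\gamma G_{\max}(1+2\omega_0/\pi\gamma)\le2+4/\pi$.
Thus $\kappa^2<19$ always, and $\kappa=1$ for $\eta=\gamma$.

It remains to construct a Lindblad equation with the force spectrum
$S_N+\gamma\omega$. We use spectral factorization, as in Ref.~\cite{ms},
and a cascade of modes \cite{cascade}. The additional difficulty here is
that the spectrum grows with $\omega$, so the particle itself must enter the
jump operator. The function $(S_N+\gamma\omega)\prod_j(\omega^2+\mu_j^2)$
is a nonnegative polynomial of degree at most $2N+2$. Hence
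\begin{equation}
S_N+\gamma\omega=|g(-i\omega)|^2,\qquad
g(s)=\frac{Q(s)}{\prod_j(s+\mu_j)},
\end{equation}
for a complex polynomial $Q$ of degree at most $N+1$. Put
$\ell_j=\sqrt{2\mu_j}$. Let $K$ be the lower triangular matrix with
$K_{jj}=-\mu_j$ and $K_{jk}=-\ell_j\ell_k$ for $j>k$, and let
$Y(s)=(s-K)^{-1}$. Forward substitution gives
\begin{equation*}
(Y\ell)_j=\frac{\ell_j}{s+\mu_j}\prod_{k<j}\frac{s-\mu_k}{s+\mu_k},\quad
1-\ell^TY\ell=\prod_k\frac{s-\mu_k}{s+\mu_k}.
\end{equation*}
The $(Y\ell)_j$ are a basis of the strictly proper rational functions with
denominator $\prod_j(s+\mu_j)$. There are therefore unique numbers $u,v$
and a unique vector $h\in\mathbb C^N$ such that
\begin{equation}
g=e-z^TY\ell,\quad e=(s+\gamma)u+v,\quad z=e\ell+h .
\label{gexp}
\end{equation}

Define $Z(s)=z^TY\bar h$ and
$\Sigma(s)=i[Z(s)-\overline{Z(\bar s)}]$. Because $K+K^T=-\ell\ell^T$, we
have $Y\ell\ell^TY^\dagger=Y+Y^\dagger$ on the imaginary axis. There,
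Eq.~(\ref{gexp}) gives $|g|^2=|e|^2+2\,{\rm Re}\,Z$. The part of this
relation that is odd in $\omega$ reads
\begin{equation}
\gamma\omega=2\omega\,{\rm Im}(u\bar v)+{\rm Im}\,\Sigma(-i\omega).
\end{equation}
Since $\Sigma$ is bounded on the axis, ${\rm Im}(u\bar v)=\gamma/2$ and
$\Sigma$ is real there. It is also bounded and analytic in the right half
plane, so $\Sigma$ is a real constant.

Now introduce $N$ bosonic modes $a_j$, and set $L_j=\ell_ja_j$ for $j\le N$
and $L_{N+1}=i(\bar vq-\bar up)$. The required ME has the single jump
operator $L=\sum_{j=1}^{N+1}L_j$ and the Hamiltonian
\begin{align}
H={}&\frac{p^2}{2}+V(q)+\frac{\Sigma}{2}q^2+\frac{\gamma}{4}(qp+pq)
-q\,(h^Ta+{\rm h.c.})\nonumber\\
&+\frac{1}{2i}\sum_{j>k}\big(L_j^\dagger L_k-L_k^\dagger L_j\big).
\label{HN}
\end{align}
To verify this, put $U=0$ and use Eq.~(\ref{HP}) with a single noise $b_1$:
\begin{align*}
\dot a&=Ka-\ell b_1+i\bar hq,\\
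\dot q&=p+[u(b_1+\ell^Ta)+{\rm h.c.}],\\
\dot p&=-(\omega_0^2+\Sigma)q-\gamma p
+[v(b_1+\ell^Ta)+h^Ta+{\rm h.c.}].
\end{align*}
Eliminating $p$ and $a=Y(-\ell b_1+i\bar hq)$, with $s=\partial_t$, we find
\begin{equation}
(s^2+\gamma s+\omega_0^2+\Sigma)\,q=[g(s)b_1+{\rm h.c.}]+\Sigma\,q .
\end{equation}
This is Eq.~(\ref{langevin}) with the force spectrum $|g|^2$, as required.
The same elimination shows that the characteristic polynomial of the drift
is $(s^2+\gamma s+\omega_0^2)\prod_j(s+\mu_j)^2$. The drift is thus stable,
and the stationary Gaussian state exists.

Combining Eqs.~(\ref{bound}), (\ref{RJ}) and (\ref{filter}), we arrive at
our main result. \emph{Let $T\ge0$, $\gamma>0$, $\omega_0>0$, and let
$\eta$ be admissible. For $J=0$ take Dekker's equation with the constants
(\ref{AB}) and (\ref{D}). For $J\ge1$ take the equation defined by
(\ref{HN}), which has $N\le12J^2$ auxiliary modes. Each of these equations
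is of Lindblad form and satisfies Eq.~(\ref{exact}). For every interaction
(\ref{W}) with $W_j(t)\le W_j$, and for all $t\ge0$,}
\begin{equation}
\|\rho_P^{(N)}(t)-\rho_P^{\rm CL}(t)\|_1\le
\frac{\delta_J\,\gamma t}{cM}
\left[\frac{W_2}{2\Lambda^2}+\frac{2\kappa^2W_1^2}{\hbar\Lambda^3}\right],
\label{main}
\end{equation}
\emph{where $\Lambda=\max(\omega_0,2\pi k_BT/\hbar)$, $\delta_0=1$ and
$\delta_J=8\cdot16^{-J}$. For $\eta=0$ one has $c=1$ and $\kappa^2<19$,
whatever the values of $T$, $\gamma$ and $\omega_0$.}

At high temperatures the error of Dekker's equation is thus $O(T^{-2})$.
The cross term is essential for this. If $D_{pq}=0$ and $D_{pp}=\gamma T$,
as in Ref.~\cite{pap}, then Eq.~(\ref{Fspec}) shows that $A$ is shifted by
$\gamma^2B$, and the position variance acquires an error of order $1/T$. At
$T=0$ the bound for Dekker's equation is small over many relaxation times
if $W_2\ll M\omega_0^2$ and $W_1^2\ll M\hbar\omega_0^3$. For stronger
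anharmonicity, an accuracy $\epsilon$ up to time $t$ is reached with
$O(\log^2(t/\epsilon))$ modes, uniformly in the temperature. At $T>0$ the
diffusion constants and the bound (\ref{main}) stay finite as
$\omega_0\to0$. The averages (\ref{wick}) also converge, since
$C(0)\to\infty$ while $C(0)-C(t)$ has a limit. The result therefore extends
to a uniformly distributed particle in free space or in a periodic
potential. It does not cover the free particle at exactly $T=0$ or
unbounded anharmonic terms such as $q^4$, and Eq.~(\ref{main}) does not
control the limit $t\to\infty$ at fixed $N$.

In summary, the Ohmic CL model leads to a Dekker equation whose diffusion
constants are explicit and cutoff independent, and which preserves
positivity at all temperatures. The critical temperature found in
Ref.~\cite{ss} belongs to a particular resummation, and is not a limit on
the Lindblad description. What is lost in passing to the ME is identified
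exactly as a classical noise in the position, whose effect is bounded by
Eq.~(\ref{main}). Auxiliary modes make this noise as small as desired, while
the evolution remains completely positive at every stage.

\begin{thebibliography}{99}
\bibitem{cl} A. O. Caldeira and A. J. Leggett, Physica A \textbf{121}, 587
(1983).
\bibitem{hpz} B. L. Hu, J. P. Paz, and Y. Zhang, Phys. Rev. D \textbf{45},
2843 (1992).
\bibitem{dekker} H. Dekker, Phys. Rep. \textbf{80}, 1 (1981).
\bibitem{lindblad} G. Lindblad, Commun. Math. Phys. \textbf{48}, 119 (1976).
\bibitem{dv} H. Dekker and M. C. Valsakumar, Phys. Lett. A \textbf{104}, 67
(1984).
\bibitem{ssc} A. Sandulescu and H. Scutaru, Ann. Phys. (N.Y.) \textbf{173},
277 (1987).
\bibitem{diosi} L. Di\'osi, Europhys. Lett. \textbf{22}, 1 (1993); Physica A
\textbf{199}, 517 (1993).
\bibitem{ss} S. Sinha and P. A. Sreeram, arXiv:0809.4585.
\bibitem{pap} G. Pleasance, E. Aurell, and F. Petruccione, arXiv:2508.14262.
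\bibitem{tama} D. Tamascelli, A. Smirne, S. F. Huelga, and M. B. Plenio,
Phys. Rev. Lett. \textbf{120}, 030402 (2018).
\bibitem{ms} K. M\"uller and W. T. Strunz, arXiv:2604.06466.
\bibitem{hpcl} Z. Huang, G. Park, G. K.-L. Chan, and L. Lin,
arXiv:2506.10308.
\bibitem{imp} \emph{Complexity of Real-Time Quantum Impurity Dynamics},
arXiv:2612.39674, Appendix A, which obtains $O(\log^2(1/\epsilon))$ physical
modes for a class of spectral densities supported in a finite band.
\bibitem{masch} F. Mascherpa, A. Smirne, S. F. Huelga, and M. B. Plenio,
Phys. Rev. Lett. \textbf{118}, 100401 (2017).
\bibitem{ll} K. Liu and J. Lu, arXiv:2408.04009.
\bibitem{hzpl} Z. Huang, Y. Zhu, G. Park, and L. Lin, arXiv:2411.08741.
\bibitem{flo} G. W. Ford, J. T. Lewis, and R. F. O'Connell, Phys. Rev. A
\textbf{37}, 4419 (1988).
\bibitem{gwt} H. Grabert, U. Weiss, and P. Talkner, Z. Phys. B \textbf{55},
87 (1984).
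\bibitem{hp} R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys.
\textbf{93}, 301 (1984).
\bibitem{gc} C. W. Gardiner and M. J. Collett, Phys. Rev. A \textbf{31},
3761 (1985).
\bibitem{iss} A. Isar, A. Sandulescu, and W. Scheid, Phys. Rev. E
\textbf{60}, 6371 (1999).
\bibitem{fv} R. P. Feynman and F. L. Vernon, Ann. Phys. (N.Y.) \textbf{24},
118 (1963).
\bibitem{luo} S. Luo, N. Lambert, P. Liang, and M. Cirio, PRX Quantum
\textbf{4}, 030316 (2023).
\bibitem{pade} J. Hu, R.-X. Xu, and Y. Yan, J. Chem. Phys. \textbf{133},
101106 (2010).
\bibitem{gautschi} W. Gautschi, \emph{Orthogonal Polynomials: Computation
and Approximation} (Oxford University Press, 2004).
\bibitem{cascade} C. W. Gardiner, Phys. Rev. Lett. \textbf{70}, 2269 (1993);
H. J. Carmichael, \emph{ibid.} \textbf{70}, 2273 (1993).
\end{thebibliography}

\end{document}
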